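\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\title{Linear average degree forces a balanced clique immersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2014, DeVos, Dvo\v{r}\'ak, Fox, McDonald, Mohar and Scheide proved that average degree linear in $t$ forces an immersion of $K_t$. Call an immersion balanced if all its paths have the same length. The best bound known for balanced immersions was quadratic, and came from the work on Thomassen's conjecture about balanced subdivisions.

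We prove that average degree $O(t)$ forces a balanced strong immersion of $K_t$. More generally, average degree $O(t+t^2/k)$ forces one in which no vertex is internal to more than $k$ paths. Both bounds are optimal up to the constant factor. In contrast, no minimum degree forces a balanced immersion of the complete digraph on three vertices in an Eulerian digraph.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a graph and $H$ a loopless multigraph. An \textit{immersion} of $H$ in $G$ consists of an injection $\phi:V(H)\to V(G)$ and pairwise edge disjoint paths $P_e$, $e\in E(H)$, such that $P_e$ joins the images of the two ends of $e$. The vertices in the image of $\phi$ are the \textit{core} vertices. The immersion is \textit{strong} if no core vertex is an internal vertex of any $P_e$. If, in addition, no two of the paths share an internal vertex, then their union is a \textit{subdivision} of $H$.

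Koml\'os and Szemer\'edi \cite{KS1,KS2} and Bollob\'as and Thomason \cite{BT} showed that the average degree needed to force a subdivision of $K_t$ is $\Theta(t^2)$. Immersions appear much earlier. DeVos, Dvo\v{r}\'ak, Fox, McDonald, Mohar and Scheide \cite{DDFMMS} proved that minimum degree $200t$ forces a strong immersion of $K_t$. Dvo\v{r}\'ak and Yepremyan \cite{DY} lowered this to $11t+7$, and Gauthier, Le and Wollan \cite{GLW} obtained $7t+7$ for immersions that need not be strong. Liu, Wang and Yang \cite{LWY} found the asymptotically best bound for host graphs that exclude a fixed bipartite subgraph.

An immersion or subdivision is \textit{$\ell$-balanced} if each of its paths has length $\ell$, and \textit{balanced} if this holds for some $\ell\ge1$. Thomassen \cite{Tho} conjectured in 1984 that large average degree forces a balanced subdivision of $K_t$, and Liu and Montgomery \cite{LM} proved this. Wang \cite{Wang} showed that average degree $t^{2+o(1)}$ is enough. The optimal order $t^2$ was then reached by Gil Fern\'andez, Hyde, Liu, Pikhurko and Wu \cite{GHLPW} and, independently, by Luan, Tang, Wang and Yang \cite{LTWY}.

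So for subdivisions, asking for equal lengths costs only a constant factor in the degree. Does the same hold for immersions? We have not seen this question stated in print, but its dense case is known: by \cite{DDFMMS}, an $n$-vertex graph with $\Omega(n^2)$ edges has a $2$-balanced strong immersion of a clique on $\Omega(n)$ vertices. For general graphs, we know of no earlier bound better than the $O(t^2)$ given by balanced subdivisions. We answer the question affirmatively.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for every $t\in\N$, every graph with average degree at least $Ct$ contains a balanced strong immersion of $K_t$.
\end{theorem}

Each core vertex needs degree at least $t-1$, so the order of the bound is best possible.

In fact, at the same cost, each path can be kept internally disjoint from $t$ other paths of our choice. A \textit{$t$-pattern} is a pair $(H,\Gamma)$, where $H$ is a loopless multigraph with at most $t$ vertices and maximum degree at most $t$, and $\Gamma$ is a graph with vertex set $E(H)$ and maximum degree at most $t$. An immersion of $H$ \textit{respects} $\Gamma$ if $P_e$ and $P_f$ share no internal vertex whenever $ef\in E(\Gamma)$.

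\begin{theorem}\label{thm:pattern}
There is a constant $C$ such that, for every $t\in\N$ and every $t$-pattern $(H,\Gamma)$, every graph with average degree at least $Ct$ contains a balanced strong immersion of $H$ that respects $\Gamma$.
\end{theorem}

This gives the right order throughout the range between subdivisions and immersions.

\begin{cor}\label{cor:congestion}
There is a constant $C$ such that, for all $t,k\in\N$, every graph with average degree at least $C(t+t^2/k)$ contains a balanced strong immersion of $K_t$ in which each vertex is internal to at most $k$ paths.
\end{cor}

To see that this is tight, suppose that $K_{a,a}$ contains such an immersion. Then $a\ge t-1$. Also, at least $t(t-2)/4$ pairs of core vertices are non-adjacent, so $2ak\ge t(t-2)/4$. The case $k=1$ of Corollary~\ref{cor:congestion} is the theorem of \cite{GHLPW,LTWY}.

As in \cite{Wang,GHLPW,LTWY}, the argument depends on whether the degree exceeds a power of the logarithm of the number of vertices. If it does not, a result of Wang \cite{Wang} supplies a balanced clique subdivision of linear order. Our work lies in the other case, where such a subdivision need not exist. There we use a sublinear expander and the adjusters of Liu and Montgomery \cite{LM} to find, for any weighting of the vertices and edges, a single light path of prescribed length between two core vertices. Convex duality turns this into a random path that is unlikely to meet any other such random path, and we then select all the paths together. The duality between weightings and flows of small $\ell_2$-congestion, and its use to bound intersections of random paths, appear in the work of Biswal, Lee and Rao \cite{BLR}.

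Section~\ref{sec:pre} collects the tools. Section~\ref{sec:dense} treats dense graphs, and Section~\ref{sec:sparse} reduces the sparse case to the dense one. The results above are deduced in Section~\ref{sec:proof}. In Section~\ref{sec:remarks} we show that Theorem~\ref{thm:main} has no analogue for Eulerian digraphs.

\subsection{Notations}

Graphs are finite and simple. We write $|G|$, $e(G)$, $d(G)$ and $\delta(G)$ for the order, number of edges, average degree and minimum degree of $G$. For $X\subseteq V(G)$, the set $N_G(X)$ consists of the vertices outside $X$ with a neighbour in $X$.

The length $\ell(P)$ of a path $P$ is its number of edges. The \textit{interior} $P^\circ$ is obtained from $P$ by deleting both end vertices. If $w$ is a real function on $V(G)\cup E(G)$ and $F$ is a subgraph of $G$, then $w(F)$ is the sum of $w$ over all vertices and edges of $F$. Logarithms are to base $e$ unless a base is shown.

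\section{Preliminaries}\label{sec:pre}

\subsection{Robust sublinear expanders}

We need a form of Koml\'os--Szemer\'edi expansion \cite{KS1,KS2} that survives the deletion of edges as well as vertices. Such expanders were introduced by Haslegrave, Kim and Liu \cite{HKL}. We use the following variant and include the short existence proof.

Fix $d\in\N$. For $X\subseteq V(G)$, let
$$
\partial_G(X)=\sum_{v\in V(G)\setminus X}\min\left\{1,\frac{|N_G(v)\cap X|}{d}\right\}.
$$
Clearly $|N_G(X)|\ge\partial_G(X)$. If $G'$ is obtained from $G$ by deleting at most $a$ vertices outside $X$ and at most $b$ further edges, then
\begin{equation}\label{eq:delete}
\partial_{G'}(X)\ge\partial_G(X)-a-b/d.
\end{equation}
Since $x\mapsto\min\{1,x\}$ is subadditive on $[0,\infty)$, disjoint sets $X,Y$ satisfy
\begin{equation}\label{eq:subadd}
\partial_G(X\cup Y)\le\partial_G(X)+\partial_{G-X}(Y).
\end{equation}

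\begin{defn}
Let $\rho(z)=1/(12\log^2(5z))$ for $z\ge1$, and $\rho(z)=\rho(1)$ for $0\le z<1$. A graph $G$ is a \emph{$d$-expander} if $\delta(G)\ge4d$ and
$$
\partial_G(X)\ge\rho(|X|/d)\,|X|\qquad\text{for all }X\subseteq V(G)\text{ with }|X|\le 2|G|/3.
$$
\end{defn}

The function $\rho$ is non-increasing and less than $1/4$.

\begin{lemma}\label{lem:expander}
Every graph with average degree at least $16d$ contains a $d$-expander.
\end{lemma}

\begin{proof}
Let $f(x)=2-1/(1+\log\max\{1,x/d\})$, so that $f$ is non-decreasing and $1\le f<2$. Choose a non-empty subgraph $G$ maximising $\alpha=e(G)/(|G|f(|G|))$, and let $n=|G|$. Then $\alpha\ge4d$. For every vertex $v$ we have $e(G-v)\le\alpha(n-1)f(n)$, so $\delta(G)\ge\alpha f(n)\ge4d$.

Let $X\subseteq V(G)$ have size $x\le2n/3$, and write $\partial=\partial_G(X)$. If $x\le d$, then $d\partial$ is the number of edges leaving $X$, so $\partial\ge3x$. We may therefore assume that $z=x/d\ge1$, and also that $\partial\le x/4$.

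Let $Z$ be the set of vertices outside $X$ with at least $d$ neighbours in $X$. Then $|Z|\le\partial$, and exactly $d(\partial-|Z|)$ edges join $X$ to $V(G)\setminus(X\cup Z)$. Every other edge lies in $G[X\cup Z]$ or in $G-X$. By the choice of $G$,
$$
\alpha nf(n)\le\alpha(x+|Z|)f(5x/4)+\alpha(n-x)f(n)+d(\partial-|Z|).
$$
Using $f<2$ and $d\le\alpha$, we get $xf(n)\le xf(5x/4)+2\partial$. As $n\ge3x/2$,
$$
\frac{2\partial}{x}\ge f(3x/2)-f(5x/4)=\frac{\log(6/5)}{(1+\log(5z/4))(1+\log(3z/2))}\ge\frac{1}{6\log^2(5z)}.
$$
Hence $\partial\ge\rho(z)x$.
\end{proof}

\subsection{Adjusters and paths of a given length}

An even cycle contains two vertices joined by arcs whose lengths differ by two. Chaining such cycles gives a path whose length can be changed in steps of two. This is the principle behind the adjusters of Liu and Montgomery \cite{LM}. We only need to build one path at a time, in a graph whose degrees are much larger than the length of that path, so a simple version suffices.

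\begin{lemma}\label{lem:exact}
Let $n\ge d$, $q=n/d$, $\sigma=\rho(q)$ and $m=\lceil400\log^3(5q)\rceil$, and assume that $96m^2\le\sigma^2d$. Let $R$ be a bipartite graph with $|R|\le n$ and $\delta(R)\ge\sigma d/2$, in which $|N_R(X)|\ge\sigma|X|/2$ whenever $|X|\le n/2$.

Let $u,v\in V(R)$ be distinct, and let $W\subseteq V(R)\setminus\{u,v\}$ with $|W|\le2m$. Let $\ell'$ be an integer with $m^2\le\ell'\le2m^2$ that is even if $u,v$ are in the same vertex class, and odd otherwise.

Then $R-W$ contains a $u,v$-path of length $\ell'$.
\end{lemma}

\begin{proof}
We begin by finding short connections.

\medskip
\noindent\textbf{Claim.} If $|W'|\le6m^2$, then any two vertices of $R-W'$ are at distance at most $m$ in $R-W'$.
\medskip

Write $L=\log(5q)$, and note that $|W'|\le\sigma^2d/16$. Every ball of radius one in $R-W'$ has at least $\sigma d/4$ vertices. A set $X$ with $\sigma d/4\le|X|\le n/2$ has at least $\sigma|X|/2-|W'|\ge\sigma|X|/4$ neighbours in $R-W'$. So, until it has more than $n/2$ vertices, the ball grows by a factor of at least $1+\sigma/4\ge e^{\sigma/5}$ in each step. Since $2q/\sigma=24qL^2\le(5q)^3$, this takes at most $(5/\sigma)\cdot3L+1=180L^3+1$ steps. Two sets of more than $n/2$ vertices intersect, and $2(180L^3+2)\le m$. This proves the claim.

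\medskip
Call a vertex \textit{used} if it is in $W\cup\{u,v\}$ or has already been chosen below. There will never be more than $2m+2+m(m+1)+2m^2\le6m^2$ used vertices. In particular, every vertex always has two unused neighbours.

Let $u_0=u$. For $i=1,\dots,m$ in turn, take two unused neighbours of $u_{i-1}$. By the claim, they are joined by a path of length at most $m$ on unused vertices. Together with $u_{i-1}$ it forms a cycle $C_i$ of even length $2h_i$, where $4\le2h_i\le m+2$. Let $u_i$ be a vertex at distance $h_i-1$ from $u_{i-1}$ along $C_i$. The two $u_{i-1},u_i$-arcs of $C_i$ have lengths $h_i-1$ and $h_i+1$. Thus $C_1\cup\dots\cup C_m$ contains $u,u_m$-paths of all the lengths $s,s+2,\dots,s+2m$, where $s=\sum_i(h_i-1)\le m^2/2$.

Starting at $u_m$, greedily build a path of length $\ell'-s-m\ge0$ through unused vertices. By the claim, its last vertex can be joined to $v$ by a path of some length $r\le m$ whose internal vertices are unused. Taking the shorter arc of each $C_i$ now gives a $u,v$-path of length $\ell'-(m-r)$. As $R$ is bipartite, $m-r$ is even. Switching to the longer arc in $(m-r)/2$ of the cycles gives the required path.
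\end{proof}

\subsection{Avoiding pairwise conflicts}

The next lemma is a weighted form of the independent transversal theorem of Wanless and Wood \cite{WW}. The proof is theirs, and uses the counting method of Rosenfeld \cite{Ros}.

\begin{lemma}[\cite{WW}]\label{lem:select}
Let $(P_e)_{e\in I}$ be a finite family of independent random variables. For distinct $e,f\in I$, let $B_{ef}=B_{fe}$ be an event determined by $P_e$ and $P_f$. If $\sum_{f\ne e}\PP(B_{ef})\le1/4$ for every $e\in I$, then with positive probability none of these events occurs.
\end{lemma}

\begin{proof}
For $J\subseteq I$, let $p(J)$ be the probability that no $B_{ef}$ with $e,f\in J$ occurs. Since $p(\emptyset)=1$, it is enough to show that $p(J)\ge p(J\setminus\{e\})/2$ whenever $e\in J$. The event $B_{ef}$ is independent of the variables indexed by $J\setminus\{e,f\}$. Hence, by induction on $|J|$,
$$
p(J)\ge p(J\setminus\{e\})-\sum_{f\in J\setminus\{e\}}\PP(B_{ef})\,p(J\setminus\{e,f\})\ge\left(1-2\cdot\frac14\right)p(J\setminus\{e\}),
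$$
as required.
\end{proof}

\section{Constructing balanced immersions in dense graphs}\label{sec:dense}

The aim of this section is to prove Theorem~\ref{thm:pattern} for bipartite graphs whose degree is at least a power of the logarithm of their order.

\begin{lemma}\label{lem:dense}
There are constants $\gamma>0$ and $d_0$ such that the following holds for all $d,t\in\N$ with $d\ge d_0$ and $t\le\gamma d$. Let $G$ be a bipartite graph with $d(G)\ge16d$ and $d\ge\log^{15}|G|$, and let $(H,\Gamma)$ be a $t$-pattern. Then $G$ contains a balanced strong immersion of $H$ that respects $\Gamma$.
\end{lemma}

By Lemma~\ref{lem:expander}, it is enough to find the immersion in an expander. So, for the rest of this section, $G$ is an $n$-vertex bipartite $d$-expander with $d\ge d_0$ and $d\ge\log^{15}n$. Put
$$
q=n/d,\qquad\sigma=\rho(q),\qquad m=\lceil400\log^3(5q)\rceil,\qquad\ell=2m^2.
$$
It is important that $\ell$ depends only on the ratio $n/d$. Fix an absolute constant $0<\eps<1$ such that
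\begin{equation}\label{eq:eps}
300\eps\le\rho(z)\sqrt z\qquad\text{for all }z\ge1.
\end{equation}
For $d\ge5$ we have $\log(5q)\le\log n\le d^{1/15}$, and so $m^2/\sigma^2=O(d^{2/3})$. We may therefore choose $d_0$ so that
\begin{equation}\label{eq:large}
96m^2\le\sigma^2d\qquad\text{and}\qquad m\le\eps d/2.
\end{equation}

A \textit{weighting} is a function $w:V(G)\cup E(G)\to[0,\infty)$ with
$$
\sum_{v\in V(G)}w(v)^2\le d\qquad\text{and}\qquad\sum_{e\in E(G)}w(e)^2\le d^2.
$$
For $z\ge1$, a vertex or edge is \textit{$z$-heavy} if its weight exceeds $\tau(z)=\eps^{-1/2}z^{-1/4}$. At most $\eps d\sqrt z$ vertices and at most $\eps d^2\sqrt z$ edges are $z$-heavy.

Suppose that $G'$ is obtained from $G$ by deleting some $z$-heavy vertices, some $z$-heavy edges, and at most $\eps d$ other vertices. By \eqref{eq:delete} and \eqref{eq:eps}, every $X\subseteq V(G')$ satisfies
\begin{equation}\label{eq:loss}
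\partial_{G'}(X)\ge\partial_G(X)-3\eps d\sqrt z\ge\partial_G(X)-\frac{\rho(z)zd}{100}.
\end{equation}

We first show that every vertex reaches more than half of the graph along paths of bounded weight. As a ball grows, it can afford to avoid more vertices and edges, so its steps become cheaper.

\begin{lemma}\label{lem:leg}
There is an absolute constant $K_1$ with the following property. Let $w$ be a weighting, let $U,T\subseteq V(G)$ with $|U|\le\eps d$ and $|T|\ge n/2$, and let $x\in U$.

Then there is a path $P$ from $x$ to a vertex of $T\setminus U$ with $V(P)\cap U=\{x\}$, $\ell(P)\le m$ and $w(P-x)\le K_1$.
\end{lemma}

\begin{proof}
Let $X_0$ be the set of neighbours of $x$ that are outside $U$ and are not $1$-heavy. Then $|X_0|\ge4d-2\eps d\ge d$. Suppose that $X_i$ has been defined and $|X_i|\le n/2$. Put $z_i=|X_i|/d$. Obtain $G_i$ from $G$ by deleting $U$, the $z_i$-heavy vertices outside $X_i$, and the $z_i$-heavy edges. Let $X_{i+1}=X_i\cup N_{G_i}(X_i)$. By \eqref{eq:loss},
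$$
|X_{i+1}|\ge(1+\rho(z_i)/2)\,|X_i|.
$$
The process ends with a set $X_k$ that is disjoint from $U$ and has more than $n/2$ vertices. This set contains a vertex of $T$. Tracing that vertex back to $x$ gives a path $P$ with $V(P)\cap U=\{x\}$,
$$
\ell(P)\le k+1\qquad\text{and}\qquad w(P-x)\le\tau(1)+2\sum_{i<k}\tau(z_i).
$$

Let $j\ge0$. A step with $2^j\le z_i<2^{j+1}$ increases $|X_i|/d$ by at least $2^{j-1}\rho(2^{j+1})$. So the number of such steps is at most $2/\rho(2^{j+1})+1\le25\log^2(10\cdot2^j)$. They occur only if $2^{j+1}\le q$, and therefore
$$
\ell(P)\le1+25\log^2(5q)\log_2q\le m.
$$
Finally,
$$
w(P-x)\le\eps^{-1/2}\Big(1+50\sum_{j\ge0}2^{-j/4}\log^2(10\cdot2^j)\Big).
$$
The series converges, and we take $K_1$ to be the right-hand side.
\end{proof}

Next we find a large expanding subgraph in which every vertex and edge is very light. The length of our path will be adjusted there.

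\begin{lemma}\label{lem:clean}
Let $w$ be a weighting and let $S\subseteq V(G)$ with $|S|\le\eps d$. Then $G-S$ has a subgraph $R$ with no $q$-heavy vertex or edge, such that $|R|\ge n/2$, $\delta(R)\ge\sigma d/2$, and $|N_R(X)|\ge\sigma|X|/2$ for all $X\subseteq V(R)$ with $|X|\le n/2$.
\end{lemma}

\begin{proof}
We use the standard device of removing a largest poorly expanding set. Obtain $G'$ from $G$ by deleting $S$ and all $q$-heavy vertices and edges. At most $2\eps d\sqrt q\le n/100$ vertices are deleted. By \eqref{eq:loss} and the monotonicity of $\rho$,
$$
\partial_{G'}(X)\ge\sigma|X|-\sigma n/100\qquad\text{for all }X\subseteq V(G')\text{ with }|X|\le2n/3.
$$
Let $B\subseteq V(G')$ be a largest set, possibly empty, with $|B|\le2n/3$ and $\partial_{G'}(B)\le\sigma|B|/2$. The inequality above gives $|B|\le n/50$. So $R=G'-B$ has at least $n/2$ vertices.

Let $X\subseteq V(R)$ with $1\le|X|\le n/2$. Then $|B\cup X|\le2n/3$. If $\partial_R(X)\le\sigma|X|/2$, then \eqref{eq:subadd} shows that $B\cup X$ contradicts the choice of $B$. Hence $|N_R(X)|\ge\partial_R(X)>\sigma|X|/2$. The degree of a vertex $v$ in $R$ equals $d\,\partial_R(\{v\})$, so $\delta(R)\ge\sigma d/2$.
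\end{proof}

Together, these lemmas give a path of bounded weight and of length exactly $\ell$. For $S\subseteq V(G)$ and distinct $x,y\in S$, let $\cP_S(x,y)$ be the set of $x,y$-paths of length $\ell$ with no internal vertex in $S$.

\begin{lemma}\label{lem:light}
There is an absolute constant $K\ge1$ with the following property. Let $S$ be a set of at most $\eps d/2$ vertices in one vertex class of $G$, and let $x,y\in S$ be distinct.

Then, for every weighting $w$, some $P\in\cP_S(x,y)$ satisfies $w(P^\circ)\le K$.
\end{lemma}

\begin{proof}
Take $R$ from Lemma~\ref{lem:clean}. Apply Lemma~\ref{lem:leg} with $U=S$ and $T=V(R)$ to get a path $P_x$ from $x$ to a vertex $u\in V(R)$. Apply it again with $U=S\cup V(P_x)$ to get a path $P_y$ from $y$ to a vertex $v\in V(R)$. This is allowed, since $|S\cup V(P_x)|\le\eps d/2+m\le\eps d$ by \eqref{eq:large}. The paths $P_x$ and $P_y$ are vertex disjoint.

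Let $W$ be the set of vertices of $R$ on $P_x\cup P_y$ other than $u$ and $v$, so that $|W|\le2m$. Let $\ell'=\ell-\ell(P_x)-\ell(P_y)$. Then $m^2\le\ell'\le2m^2$. Since $\ell$ is even and $x,y$ are in the same class, $\ell'$ is even exactly when $u,v$ are in the same class. By \eqref{eq:large} and Lemma~\ref{lem:exact}, there is a $u,v$-path $Q$ of length $\ell'$ in $R-W$.

The path $P=P_x\cup Q\cup P_y$ belongs to $\cP_S(x,y)$. Nothing in $Q$ is $q$-heavy, so
$$
w(P^\circ)\le2K_1+(4m^2+1)\,\eps^{-1/2}q^{-1/4}.
$$
As $m=\lceil400\log^3(5q)\rceil$, the right-hand side is bounded by an absolute constant for all $q\ge1$.
\end{proof}

We now pass from light paths to random paths.

\begin{lemma}\label{lem:random}
Let $S$ and $K$ be as in Lemma~\ref{lem:light}. For each pair of distinct $x,y\in S$, there is a probability distribution $\mu_{xy}$ on $\cP_S(x,y)$ such that the following holds. If $P$ and $Q$ are drawn independently from $\mu_{xy}$ and $\mu_{x'y'}$, where the two pairs may overlap or coincide, then
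$$
\PP(P^\circ\text{ and }Q^\circ\text{ share a vertex})\le\frac{K^2}{d}
\qquad\text{and}\qquad
\PP(P^\circ\text{ and }Q^\circ\text{ share an edge})\le\frac{K^2}{d^2}.
$$
\end{lemma}

\begin{proof}
For a path $P$, let $\chi_P\in\mathbb{R}^{V(G)\cup E(G)}$ be equal to $\sqrt d$ on the vertices of $P^\circ$, to $d$ on the edges of $P^\circ$, and to $0$ elsewhere. With the standard inner product,
\begin{equation}\label{eq:inner}
\langle\chi_P,\chi_Q\rangle=d\,|V(P^\circ)\cap V(Q^\circ)|+d^2\,|E(P^\circ)\cap E(Q^\circ)|.
\end{equation}

The set $\cP_S(x,y)$ is non-empty, by Lemma~\ref{lem:light} with $w=0$. Let $\lambda=\lambda_{xy}$ be the point of least Euclidean norm in the convex hull of $\{\chi_P:P\in\cP_S(x,y)\}$. Let $\mu_{xy}$ be a distribution under which $\chi_P$ has mean $\lambda$. The vector $\lambda$ is non-negative and non-zero. Moving from $\lambda$ towards any $\chi_P$ does not decrease the norm, so
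$$
\langle\chi_P,\lambda\rangle\ge\|\lambda\|^2\qquad\text{for all }P\in\cP_S(x,y).
$$
Put $w(v)=\sqrt d\,\lambda(v)/\|\lambda\|$ for vertices $v$, and $w(e)=d\,\lambda(e)/\|\lambda\|$ for edges $e$. Then $w$ is a weighting, and every $P\in\cP_S(x,y)$ has $w(P^\circ)=\langle\chi_P,\lambda\rangle/\|\lambda\|\ge\|\lambda\|$. By Lemma~\ref{lem:light}, $\|\lambda\|\le K$.

For independent $P$ and $Q$ as in the statement, the Cauchy--Schwarz inequality gives
$$
\mathbb{E}\langle\chi_P,\chi_Q\rangle=\langle\lambda_{xy},\lambda_{x'y'}\rangle\le K^2.
$$
Both bounds now follow from \eqref{eq:inner} and Markov's inequality.
\end{proof}

It remains to choose one path for each edge of $H$.

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Let $\gamma=\min\{\eps/2,1/(16K^2)\}$. As explained above, we work in a $d$-expander $G$. Each vertex class of $G$ has at least $4d$ vertices. So we may identify $V(H)$ with a subset $S$ of one class, where $|S|\le t\le\eps d/2$. Independently for each edge $e$ of $H$, with ends $x$ and $y$ say, draw a path $P_e$ from the distribution $\mu_{xy}$ of Lemma~\ref{lem:random}.

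Call two distinct edges $e,f$ of $H$ \textit{close} if they share an end in $H$ or are adjacent in $\Gamma$. If they are close, let $B_{ef}$ be the event that $P_e^\circ$ and $P_f^\circ$ share a vertex. Otherwise, let $B_{ef}$ be the event that $P_e^\circ$ and $P_f^\circ$ share an edge. Each edge is close to at most $3t$ others, and $H$ has at most $t^2/2$ edges. Hence, for every $e$,
$$
\sum_{f\ne e}\PP(B_{ef})\le3t\cdot\frac{K^2}{d}+\frac{t^2}{2}\cdot\frac{K^2}{d^2}\le\frac{3}{16}+\frac{1}{512}<\frac14.
$$
By Lemma~\ref{lem:select}, we can fix the paths so that no $B_{ef}$ occurs.

All the paths have length $\ell$, their interiors avoid $S$, and the interiors of $P_e$ and $P_f$ are vertex disjoint when $ef\in E(\Gamma)$. We check that the paths are edge disjoint. No two interiors share an edge, so a common edge of $P_e$ and $P_f$ would have the form $xv$ with $x\in S$. As $\ell\ge2$, we have $v\notin S$. Then $x$ is an end of both $e$ and $f$, so these edges are close. But $v$ lies in both interiors, a contradiction. Thus the paths form the required immersion.
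\end{proof}

\section{Reducing sparse graphs to dense graphs}\label{sec:sparse}

Here we show that every graph of large average degree contains a balanced subdivision of a graph to which Lemma~\ref{lem:dense} applies. A $1$-balanced subdivision of a graph is just a copy of it.

\begin{lemma}\label{lem:sparse}
There are constants $A$ and $d_1$ such that the following holds for every integer $d\ge d_1$. Every graph with average degree at least $Ad$ contains a balanced subdivision of a bipartite graph $G'$ with $d(G')\ge16d$ and $d\ge\log^{15}|G'|$.
\end{lemma}

We use the following result of Wang.

\begin{lemma}[\cite{Wang}]\label{lem:wang}
There are constants $0<c\le1/2$ and $D_0$ such that, for every integer $D\ge D_0$, every graph with average degree at least $8D$ contains at least one of the following.
\begin{enumerate}
\item[(i)] A balanced subdivision of $K_{\lfloor cD\rfloor}$.
\item[(ii)] A bipartite subgraph $G'$ with $\delta(G')\ge D\ge\log^{20}|G'|$.
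\end{enumerate}
\end{lemma}

This is Corollary~2.4 and Lemma~4.1 of \cite{Wang} with $\eps_2=1/10$ and $s=20$, combined as in Section~5 of that paper. The corollary gives a bipartite Koml\'os--Szemer\'edi expander $G'$ with $\delta(G')\ge D$. If $D<\log^{20}|G'|$, the lemma says that $G'$ contains a $2$-balanced subdivision of $K_{D/2}$ or a balanced subdivision of a clique on $\Omega(D)$ vertices.

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Let $A=8\lceil32/c\rceil$, let $d_1$ be large, and apply Lemma~\ref{lem:wang} with $D=\lceil32/c\rceil d$. In case (i) we have a balanced subdivision of $K_{32d}$, and hence one of $G'=K_{16d,16d}$. This suffices, since $d\ge\log^{15}(32d)$ for large $d$. In case (ii) we have $d(G')\ge D\ge16d$, and $\log^{15}|G'|\le D^{3/4}\le d$ for large $d$.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

Theorem~\ref{thm:main} is the case of Theorem~\ref{thm:pattern} in which $H=K_t$ and $\Gamma$ has no edges.

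\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
Take $\gamma,d_0$ from Lemma~\ref{lem:dense} and $A,d_1$ from Lemma~\ref{lem:sparse}. Fix an integer $M\ge\max\{d_0,d_1,1/\gamma\}$, and let $C=AM$ and $d=Mt$.

Let $G$ have average degree at least $Ct=Ad$. By Lemma~\ref{lem:sparse}, for some $\ell_1$, it contains an $\ell_1$-balanced subdivision of a bipartite graph $G'$ with $d(G')\ge16d$ and $d\ge\log^{15}|G'|$. By Lemma~\ref{lem:dense}, for some $\ell_2$, the graph $G'$ contains an $\ell_2$-balanced strong immersion of $H$ that respects $\Gamma$.

Replace each edge of this immersion by the corresponding path of the subdivision. We obtain edge disjoint paths of length $\ell_1\ell_2$ in $G$. Each new vertex lies on only one of these paths and is not a core vertex. So the resulting immersion is still strong and still respects $\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:congestion}]
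Split $E(K_t)$ into at most $k$ classes, each of size at most $\lceil\binom t2/k\rceil$. Let $\Gamma$ join two edges when they are in the same class. Then $(K_t,\Gamma)$ is a $(t+\lfloor t^2/k\rfloor)$-pattern. In an immersion that respects $\Gamma$, each vertex is internal to at most one path from each class. Now apply Theorem~\ref{thm:pattern}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We have not determined the best constant in Theorem~\ref{thm:main}, and the one given by our proof is large. It is at least $2$: for large $n$, the graph $K_{t-2,n}$ has average degree close to $2(t-2)$ but only $t-2$ vertices of degree at least $t-1$.

Gir\~ao and Letzter \cite{GL} proved that minimum out-degree linear in $t$ forces an immersion of the complete digraph on $t$ vertices in a simple Eulerian digraph. Here the paths are directed and arc disjoint. Their theorem has no balanced version. The construction below uses distinct subset sums, as do the examples of Alon \cite{Alon} for large out-degree and of Steiner \cite{Ste} for large connectivity.

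\begin{prop}
For every $d\in\N$ there is a simple Eulerian digraph, with all out-degrees between $d$ and $2d$, in which any two directed closed trails of the same positive length share an arc. In particular, it has no balanced immersion of the complete digraph on three vertices.
\end{prop}

\begin{proof}
Let $r=4d^2$, and list the elements of $\{1,\dots,2d\}\times\Z_{2d}$ as $(s_j,c_j)$ for $0\le j<r$. Put $\ell_j=2^r+2^j$. Let $I_j$ consist of the first $\ell_j$ elements of $\{1,\dots,2^{r+1}\}$ if $s_j\le d$, and of the last $\ell_j$ elements otherwise. On the vertex set $\{1,\dots,2^{r+1}\}\times\Z_{2d}$, let $C_j$ be the directed cycle that visits the vertices $(i,c_j+is_j)$, $i\in I_j$, in increasing order of $i$, and then returns to its start by one \textit{back arc}.

A forward arc of $C_j$ determines $s_j$ and then $c_j$, and the back arc determines $\ell_j$. So the cycles are arc disjoint. Every vertex lies on at least $d$ and at most $2d$ of them. Any component of their union is therefore Eulerian and has the required degrees.

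A forward arc raises the first coordinate by $1$, and the back arc of $C_j$ lowers it by $\ell_j-1$. So a closed trail whose back arcs are those indexed by $J$ has length
$$
\sum_{j\in J}\ell_j=|J|\,2^r+\sum_{j\in J}2^j.
$$
The residue of this number modulo $2^r$ determines $J$, and $J$ is non-empty if the length is positive. This proves the first assertion. An $\ell$-balanced immersion of the complete digraph on three vertices would contain two arc disjoint closed trails of length $2\ell$.
\end{proof}

\end{document}
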